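# Hyperbolic resonant tori from one Neumann series: a short proof of the Gallavotti–Gentile theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a nondegenerate maximum of the averaged potential produces an analytic lower-dimensional invariant torus. The torus is holomorphic in the perturbation parameter on a heart-shaped domain with a quadratic cusp. In one explicit frame, the linearized equation is solved in all directions at once by a Neumann series whose ratio contains no small divisor. A further short argument gives Gevrey remainder bounds and local uniqueness.

## 1. Introduction

### Results

Let $d=r+s$, let $f(\alpha,\beta)$ be real analytic on $\mathbb T^r\times\mathbb T^s$, and consider
$$\mathcal H=\omega\cdot\mathbf A+\tfrac12\mathbf A\cdot\mathbf A+\tfrac12\mathbf B\cdot\mathbf B+\varepsilon f(\alpha,\beta).$$
Let $f_0(\beta)$ be the average of $f$ over $\alpha$. As in Gallavotti and Gentile [GG], assume
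$$|\omega\cdot\nu|\ge C_0|\nu|^{-\tau}\quad(0\ne\nu\in\mathbb Z^r),\qquad \partial_\beta f_0(\beta_0)=0,\qquad \partial_\beta^2f_0(\beta_0)<0 .$$
We take $\tau>0$, since $\tau$ may always be increased.

Put $u_0(\psi)=(\psi,\beta_0)$ and $D=\omega\cdot\partial_\psi$. For $h=(\mathbf a,\mathbf b):\mathbb T^r\to\mathbb R^d$, the curves $(\alpha,\beta)=(u_0+h)(\psi+\omega t)$ solve the equations of motion exactly when
$$E(h):=D^2h+\varepsilon\nabla f(u_0+h)=0. \tag{1}$$
Call $h$ *normalized* if $\mathbf a$ has mean zero. Let $\mathcal A_\rho$ be the space of vector or matrix functions on $\mathbb T^r$ with
$$\|g\|_\rho=\sum_\nu|\hat g(\nu)|e^{\rho|\nu|}<\infty .$$
Here $|\nu|=\sum|\nu_i|$, and the coefficients carry the Euclidean or operator norm. Finally, set
$$\Omega=\{\varepsilon\in\mathbb C:\ |\varepsilon|^2<\varepsilon_0\operatorname{dist}(\varepsilon,(-\infty,0])\}.$$

**Theorem 1.** *There are $\varepsilon_0,\rho,C>0$ and a holomorphic map $h_*:\Omega\to\mathcal A_\rho$ such that $h_*(\varepsilon)$ is a normalized solution of (1) and $\|h_*(\varepsilon)\|_\rho\le C|\varepsilon|$. It is real for $\varepsilon\in(0,\varepsilon_0)$.*

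Restricted to $(0,\varepsilon_0)\subset\Omega$, this is the main theorem of [GG] (Theorem 1.3 there). The set $\Omega$ lies in $0<|\varepsilon|<\varepsilon_0$ and contains
$$0<|\varepsilon|<(\pi-|\arg\varepsilon|)\,\varepsilon_0/\pi,$$
which is the heart-shaped domain of [GG, (5.26)]. For a nondegenerate minimum, replace $(\varepsilon,f)$ by $(-\varepsilon,-f)$.

**Theorem 2.** *(a) Equation (1) has a unique normalized formal solution $\sum_{k\ge1}\varepsilon^kh_k$, the Lindstedt series. For suitable $\varepsilon_0,\rho,C>0$,*
$$\Big\|h_*(\varepsilon)-\sum_{k<n}\varepsilon^kh_k\Big\|_\rho\le C^n\,n!^{2\tau}\,|\varepsilon|^n\qquad(n\ge1,\ \varepsilon\in\Omega).$$
*In particular $\|h_n\|_\rho\le C^nn!^{2\tau}$.*

*(b) For every $\rho'>0$ there is $\theta>0$ such that, if $\varepsilon\in\Omega$ and $|\varepsilon|\le\theta$, every normalized solution with $\|h\|_{\rho'}\le\theta$ equals $h_*(\varepsilon)$.*

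### Previous work

I know of two routes to these analytic tori.

*Resummation.* The proof in [GG] uses tree expansions, a multiscale decomposition, the Siegel–Bryuno counting lemma, cancellations among self-energy graphs, and an infinite sequence of dressed propagators. The method is developed further in [GG2] and reviewed in [Ge]. Costin, Gallavotti, Gentile and Giuliani [CGGG] record the coefficient bound $C^n(2n)!^\tau$ and prove Borel summability in $\sqrt\varepsilon$ when $\tau=1$.

*KAM theory in phase space.* Persistence of tori that are already hyperbolic is due to Moser, Graff and Zehnder [Mo, Gr, Ze]. Treshchev [Tr] treated the weakly hyperbolic tori born at a resonance, for real $\varepsilon$ and more general Hamiltonians. Jorba, de la Llave and Zou [JLZ] combined Lindstedt series with a KAM theorem to reach complex $\varepsilon$.

The most direct tool on this route is the a posteriori theorem of Fontich, de la Llave and Sire [FLS], which includes local uniqueness. It needs neither canonical transformations nor reducibility in the hyperbolic directions. It does need a stable–centre–unstable splitting, controlled throughout the iteration, a symplectic reduction on the centre bundle, and an auxiliary parameter that is then shown to vanish. To apply it here, one must also follow its constants as the hyperbolicity tends to zero.

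For *maximal* tori there is a much shorter method in configuration space, due to Moser and to Salamon and Zehnder [SZ, LM]. It uses the tangent vectors of the torus as a frame, and these span $\mathbb R^d$ only when $s=0$.

### What is new

The main contribution is the proof of Theorem 1, which brings the resonant case down to about the length of the maximal one. We complete the tangent vectors by $s$ explicit vectors that never change during the iteration. In this frame the linearized operator, up to a term of the size of the error $E$, is
$$D^2-\varepsilon A+T'BT .$$
Here $A$ is a constant matrix and $B=O(\varepsilon)$ is a multiplication operator. The factors $T$ and $T'$ cancel the small divisors of $(D^2-\varepsilon A)^{-1}$, so a Neumann series inverts the operator. Its convergence condition is the inequality that defines $\Omega$.

The proof uses no trees, scales, normal forms, invariant splittings or counterterms. It quotes no KAM theorem, and all of it is in Section 2.

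Identities (2) and (6) below, and the estimate of $pKp$, are adapted from [SZ, LM]. Sandwiching a resolvent between the factors of a perturbation is a classical device [Ka].

Theorem 2 shows that the asymptotic information in [GG] is retained. There the remainders are bounded by a power of $n!$. Here the power is $2\tau$ on the whole domain, which I have not found in the literature. It yields the Borel summability theorem of [CGGG] in a few lines (Section 4).

## 2. Proof of Theorem 1

### 2.1. Notation

Let $p$ and $q=I-p$ be the $d\times d$ projections onto the first $r$ and the last $s$ coordinates. For a vector function $h$, let $\partial h$ be the $d\times d$ matrix with columns $\partial_1h,\dots,\partial_rh,0,\dots,0$. Transposes and dot products involve no complex conjugation.

The mean over $\mathbb T^r$ is $\langle\cdot\rangle$. The operator $D^{-1}$ divides each mode $\nu\neq0$ by $i\omega\cdot\nu$ and kills the mean.

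Constants $C,\sigma$ may change from line to line. They do not depend on $\varepsilon$, $\varepsilon_0$, or the widths $0<\delta<\rho\le1$. We decrease $\varepsilon_0\le1$ finitely many times.

We use two elementary facts.

**(F1)** The norm $\|\cdot\|_\rho$ is submultiplicative. A Fourier multiplier with symbol bounded by $m$ has norm at most $m$ on $\mathcal A_\rho$. If its symbol is bounded by $m(1+|\nu|)^k$, it maps $\mathcal A_\rho$ to $\mathcal A_{\rho-\delta}$ with norm at most $C_km\delta^{-k}$.

**(F2)** For some $\rho_0\in(0,\frac12]$, the maps $h\mapsto\nabla f(u_0+h)$ and $h\mapsto\nabla^2f(u_0+h)$ are holomorphic and bounded, together with two derivatives, on a fixed ball about $0$ in $\mathcal A_\rho$, uniformly in $\rho\le2\rho_0$. Indeed, by Cauchy's estimates their Taylor series $\sum_{m\in\mathbb N^d}c_m(\psi)h^m$ satisfy $\|c_m\|_{2\rho_0}\le C^{|m|+1}$.

Put
$$H=\nabla^2f(u_0),\qquad A=-\langle H\rangle,\qquad X=-D^{-2}H .$$
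Thus $X=X^T$ and $D^2X+H=-A$. The hypotheses on $\beta_0$ say that $\langle\nabla f(u_0)\rangle=0$ and that $A=qAq$ is positive definite on the range of $q$. Let $A^+$ be its inverse there, extended by zero.

Given $h$, write $u=u_0+h$, $E=E(h)$, and $L=D^2+\varepsilon\nabla^2f(u)$ for the linearization of (1). Then
$$L\,\partial u=\partial E,\qquad \langle(\partial u)^TE\rangle=0. \tag{2}$$
The first identity is the chain rule. The second follows by averaging
$$\partial_ju\cdot E=D(\partial_ju\cdot Du)+\partial_j\big(\varepsilon f(u)-\tfrac12Du\cdot Du\big).$$

### 2.2. The starting point

The function $h=-\varepsilon D^{-2}\nabla f(u_0)$ has $E(h)=O(\varepsilon^2)$. Suppose that $h=O(\varepsilon)$ is a polynomial in $\varepsilon$ with $E(h)=\varepsilon^kg+O(\varepsilon^{k+1})$, where $k\ge2$. By (2), $p\langle g\rangle=0$. So with $c=A^+\langle g\rangle$, the function $g+Hc$ has mean zero. Hence
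$$h+\varepsilon^{k-1}c-\varepsilon^kD^{-2}(g+Hc)$$
has error $O(\varepsilon^{k+1})$.

After finitely many steps we obtain a normalized polynomial $h^0=O(\varepsilon)$, with real coefficients, such that
$$E(h^0)=O(\varepsilon^9),\qquad \partial h^0=\varepsilon Xp+O(\varepsilon^2). \tag{3}$$
These estimates hold in $\mathcal A_\rho$ for each $\rho<2\rho_0$. They can therefore be differentiated in $\mathcal A_{\rho_0}$.

### 2.3. A model equation

Let $\eta=\sqrt\varepsilon$ be the principal branch on $\Omega$, and define
$$Tw=\begin{pmatrix}Dw\\ \eta\,qw\end{pmatrix},\qquad T'\begin{pmatrix}z_1\\ z_2\end{pmatrix}=Dz_1+\eta\,qz_2 .$$

**Lemma 1.** *Fix $C_1$, and let $\varepsilon_0$ be small enough. Let $\varepsilon\in\Omega$, let $B$ be a $2d\times2d$ matrix function with $\|B\|_\rho\le C_1|\varepsilon|$, and let $g\in\mathcal A_\rho$ satisfy $p\langle g\rangle=0$. Then*
$$(D^2-\varepsilon A+T'BT)\,w=g,\qquad p\langle w\rangle=0 \tag{4}$$
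*has exactly one analytic solution, and $\|w\|_{\rho-\delta}\le C|\varepsilon|^{-4}\delta^{-\sigma}\|g\|_\rho$.*

*Proof.* For $t\ge0$ the definition of $\Omega$ gives $|t+\varepsilon|\ge|\varepsilon|^2/\varepsilon_0$. Hence
$$\frac{t+|\varepsilon|}{|t+\varepsilon|}\le1+\frac{2|\varepsilon|}{|t+\varepsilon|}\le\frac{3\varepsilon_0}{|\varepsilon|}. \tag{5}$$

On analytic functions with $p\langle\cdot\rangle=0$, the operator $D^2-\varepsilon A$ is inverted by a Fourier multiplier $\Gamma$. Write $x=\omega\cdot\nu$ and split $\mathbb C^d$ into the eigenspaces of $A$.

- On the range of $p$, the symbol of $\Gamma$ is $-x^{-2}$, or $0$ if $\nu=0$. The symbol of $T\Gamma T'$ has norm at most $1$.
- On an eigenspace with eigenvalue $a>0$, the symbol of $\Gamma$ is $-(x^2+\varepsilon a)^{-1}$. The symbol of $T\Gamma T'$ has norm $(x^2+|\varepsilon|)/|x^2+\varepsilon a|$. By (5) with $t=x^2/a$, this is at most $C\varepsilon_0/|\varepsilon|$.

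So the symbol of $\Gamma$ is bounded by $C|\varepsilon|^{-2}(1+|\nu|)^{2\tau}$, whereas $T\Gamma T'$ loses no analyticity. On every $\mathcal A_{\rho'}$ with $\rho'\le\rho$,
$$\|BT\Gamma T'\|\le CC_1\varepsilon_0\le\tfrac12 .$$

Since $p\langle T'z\rangle=0$ for every $z$, problem (4) is equivalent to the pair $w=\Gamma(g-T'z)$, $z=BTw$. This in turn is equivalent to
$$z=\sum_{n\ge0}(-BT\Gamma T')^n\,BT\Gamma g,\qquad w=\Gamma(g-T'z).$$
Apart from the Neumann series, whose norm is at most $2$, the operator $\Gamma$ is applied twice. The estimate now follows from (F1). ∎

### 2.4. The linearized operator has the model form

Let $\|g\|_{\rho,3}=\sum(1+|\nu|)^3|\hat g(\nu)|e^{\rho|\nu|}$. For $\rho\le\rho_0$, call $h$ *$\rho$-admissible* if $\|h-h^0\|_{\rho,3}\le|\varepsilon|^2$. Define the frame
$$P=I+\partial h+\varepsilon Xq .$$
Its first $r$ columns are the tangent vectors, that is, $Pp=\partial u$. Its last $s$ columns do not depend on $h$.

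**Lemma 2.** *If $h$ is $\rho$-admissible, then $\|P-I\|_\rho\le C|\varepsilon|$ and*
$$P^TL(Pw)=(D^2-\varepsilon A+T'BT)\,w+Rw,$$
*where $\|B\|_\rho\le C|\varepsilon|$ and $\|Rw\|_{\rho-\delta}\le C\delta^{-\sigma}\|E\|_\rho\|w\|_\rho$.*

*Proof.* Define the matrix functions
$$G=P^TP,\qquad K=P^T(DP)-(DP)^TP,\qquad S=P^T\big(D^2P+\varepsilon\nabla^2f(u)P\big).$$
The product rule and the symmetry of $\nabla^2f$ give
$$P^TL(Pw)=D(G\,Dw)+K\,Dw+Sw,\qquad DK=S-S^T. \tag{6}$$
Split $K=Kq+qKp+pKp$ and substitute $Kq\,Dw=D(Kqw)-(S-S^T)qw$. This yields
$$P^TL(Pw)=D(G\,Dw+Kqw)+q(Kp\,Dw+S^Tqw)+Rw,$$
where
$$Rw=pKp\,Dw+(Sp)w+(Sp)^Tqw .$$
This is the asserted form, with
$$B=\begin{pmatrix}G-I&K/\eta\\ Kp/\eta&A+S^T/\varepsilon\end{pmatrix}.$$

*Size of $B$.* By (3) and admissibility, $P=I+\varepsilon X+O(\varepsilon^2)$ in $\mathcal A_\rho$, and the remainder stays $O(\varepsilon^2)$ after applying $D$ or $D^2$. Also $\nabla^2f(u)=H+O(\varepsilon)$. Since $X=X^T$ and $D^2X+H=-A$,
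$$G=I+O(\varepsilon),\qquad K=O(\varepsilon^2),\qquad S=-\varepsilon A+O(\varepsilon^2).$$
Thus $\|B\|_\rho\le C|\varepsilon|$.

*Size of $R$.* By (2), $Sp=P^T\partial E$. For $i,j\le r$, the $(i,j)$ entry of $K$ is
$$\partial_j(\partial_iu\cdot Du)-\partial_i(\partial_ju\cdot Du),$$
which has mean zero. So (6) gives $pKp=D^{-1}\big(pSp-(pSp)^T\big)$. By (F1), all three coefficients of $R$ are bounded in $\mathcal A_{\rho-\delta}$ by $C\delta^{-\sigma}\|E\|_\rho$. ∎

### 2.5. Newton's method

Let $h$ be $\rho$-admissible. By (2), $g=-P^TE$ satisfies $p\langle g\rangle=0$. Let $w$ solve (4) with the matrix $B$ of Lemma 2, and put $v=Pw$. Then $P^T(E+Lv)=Rw$, so by (F2)
$$E(h+v)=(P^T)^{-1}Rw+O(\|v\|^2).$$
Lemmas 1 and 2, each used with loss $\delta/2$, give
$$\|v\|_{\rho-\delta,3}\le C|\varepsilon|^{-4}\delta^{-\sigma}\|E\|_\rho,\qquad
\|E(h+v)\|_{\rho-\delta}\le C|\varepsilon|^{-8}\delta^{-\sigma}\|E\|_\rho^2 . \tag{7}$$
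The second bound holds provided $h+v$ is $(\rho-\delta)$-admissible.

Iterate this step from $h^0$, with widths $\rho_n=\frac12\rho_0(1+2^{-n})$, and call the iterates $h^n$. Choose $\Lambda\ge1$ so that the factor $C\delta^{-\sigma}$ in (7) is at most $\Lambda^{n+1}$ when $\delta=\rho_n-\rho_{n+1}$. In terms of
$$\xi_n=\Lambda^{n+2}|\varepsilon|^{-8}\|E(h^n)\|_{\rho_n},$$
the bounds (7) imply
$$\|h^{n+1}-h^n\|_{\rho_{n+1},3}\le|\varepsilon|^4\xi_n,\qquad \xi_{n+1}\le\xi_n^2 .$$
By (3), $\xi_0\le C|\varepsilon|\le\frac12$. By induction, $\xi_n\le2^{-2^n}$ and $\|h^n-h^0\|_{\rho_n,3}\le|\varepsilon|^4$, so every iterate is admissible. The iterates therefore converge in $\|\cdot\|_{\rho_0/2,3}$, uniformly on $\Omega$, to a solution $h$ of (1).

Every operation used, including the uniformly convergent Neumann series, is holomorphic in $\varepsilon\in\Omega$ and preserves real functions when $\varepsilon>0$. So $h$ is holomorphic in $\varepsilon$, and real for $\varepsilon>0$.

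To normalize, write $p\langle h\rangle=(c,0)$. Then $c=O(\varepsilon^4)$, because $h^0$ is normalized. Put
$$h_*(\psi)=h(\psi-c)-(c,0).$$
This replaces $u(\psi)$ by $u(\psi-c)$, so $h_*$ still solves (1). It is normalized, holomorphic in $\varepsilon$, and real for $\varepsilon>0$. It satisfies $\|h_*-h^0\|_{\rho_0/4,3}\le C|\varepsilon|^4$, so it is $O(\varepsilon)$ and $\rho_0/4$-admissible. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Fix $0<\rho\le\rho_0/8$. Constants may now depend on $\rho$. We compare solutions with functions that are holomorphic on full discs around $\varepsilon=0$. Shrinking discs are used to obtain Gevrey estimates, in a different scheme, in [BL].

### 3.1. Truncated equations

Write $F(h)=\nabla f(u_0+h)=F(0)+Hh+Q(h)$, so that $Q$ vanishes to second order. If $\varepsilon\ne0$, a normalized solution satisfies
$$h-\langle h\rangle=-\varepsilon D^{-2}F(h),\qquad
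0=\langle F(h)\rangle=-A\langle h\rangle+\langle H(h-\langle h\rangle)\rangle+\langle Q(h)\rangle .$$
Let $\Pi_N$ be the truncation to modes $|\nu|\le N$, and let $Jg=g+A^+\langle Hg\rangle$. Then $h=\Phi_\infty(h)$, where
$$\Phi_N(h)=-\varepsilon J\,\Pi_ND^{-2}F(h)+A^+\langle Q(h)\rangle .$$
The same equation holds for a normalized formal solution without constant term. It determines each coefficient from the earlier ones, so there is at most one such series.

Let $1\le N<\infty$. On the ball of small radius $\theta$ in $\mathcal A_\rho$ or $\mathcal A_{2\rho}$, the map $\Phi_N$ has Lipschitz constant at most $C(|\varepsilon|N^{2\tau}+\theta)$. Also $\|\Phi_N(0)\|_{2\rho}\le C|\varepsilon|N^{2\tau}$. Choose first $\theta$ and then $\kappa\le1$ small. For
$$|\varepsilon|<\ell_N:=\kappa N^{-2\tau},$$
$\Phi_N$ is then a $\frac12$-contraction of both balls. It has the same fixed point $y_N(\varepsilon)$ in both, and $y_N$ is holomorphic in $\varepsilon$.

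Suppose that $|\varepsilon|<\ell_N$, that $\|h\|_{2\rho}\le\theta$, and that $h=\Phi_{N'}(h)$ for some $N<N'\le\infty$. Then
$$\|h-y_N\|_\rho\le2\|\Phi_{N'}(h)-\Phi_N(h)\|_\rho\le C\sup_{m>N}m^{2\tau}e^{-\rho m}\le Ce^{-\rho N/2}. \tag{8}$$
With $y_0=0$, the final bound holds trivially for $N=0$.

### 3.2. Proof of (a)

Take $\rho=\rho_0/8$, and decrease $\varepsilon_0$ so that $\|h_*\|_{2\rho}\le\theta$. Expand $y_N-y_{N-1}=\sum_{k\ge1}z_{N,k}\varepsilon^k$. By (8) and Cauchy's estimate,
$$\|z_{N,k}\|_\rho\le Ce^{-\rho N/2}\ell_N^{-k}.$$
Define $h_k=\sum_{N\ge1}z_{N,k}$.

Given $\varepsilon\in\Omega$, put $t_N=2|\varepsilon|/\ell_N$, and let $M$ be the number of $N\ge1$ with $t_N\le1$. Then
$$h_*-\sum_{k<n}\varepsilon^kh_k=(h_*-y_M)+\sum_{N\le M}\sum_{k\ge n}z_{N,k}\varepsilon^k-\sum_{N>M}\sum_{k<n}z_{N,k}\varepsilon^k .$$
In both double sums $t_N^k\le t_N^n$, so each term has norm at most $Ce^{-\rho N/2}2^{-k}t_N^n$. Since $t_{M+1}>1$, (8) also gives
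$$\|h_*-y_M\|_\rho\le Ce^{-\rho(M+1)/2}t_{M+1}^n .$$
The total is therefore at most
$$C\sum_{N\ge1}e^{-\rho N/2}t_N^n=C\Big(\frac{2|\varepsilon|}{\kappa}\Big)^n\sum_{N\ge1}N^{2\tau n}e^{-\rho N/2}\le C^nn!^{2\tau}|\varepsilon|^n .$$
The last step uses $N^n\le n!\,\mu^{-n}e^{\mu N}$ with $\mu=\rho/(8\tau)$.

As the asymptotic expansion of a normalized solution, $\sum\varepsilon^kh_k$ is a normalized formal solution. ∎

### 3.3. Proof of (b)

Take $\rho=\min(\rho'/2,\rho_0/8)$ and $\varepsilon\in\Omega$ small. Let $h$ be a normalized solution with $\|h\|_{2\rho}\le\theta$, and put $v=h-h_*$. Apply (8) to both $h$ and $h_*$, with $N$ of order $|\varepsilon|^{-1/(2\tau)}$. This gives $\|v\|_\rho\le C|\varepsilon|^5$.

Now use Lemma 2 at $h_*$, where $E=0$ and hence $R=0$. Put $w=P^{-1}v$ and $c=p\langle w\rangle$. The operator in (4) kills $c$, and every $g$ in its range has $p\langle g\rangle=0$. So $w-c$ is the solution of (4) with $g=P^TLv$. Because $h$ and $h_*$ both solve (1), $g=O(\|v\|^2)$.

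Since $\langle Pp\rangle=p$, normalization gives
$$0=p\langle v\rangle=c+p\langle P(w-c)\rangle,$$
so $c$ is controlled by $w-c$. Lemma 1 therefore gives
$$\|v\|_{\varrho-\delta}\le C|\varepsilon|^{-4}\delta^{-\sigma}\|v\|_\varrho^2\qquad(0<\delta<\varrho\le\rho).$$
As in Section 2.5, for a suitable $\Lambda$ the numbers $\xi_n=\Lambda^{n+2}|\varepsilon|^{-4}\|v\|_{\rho(1+2^{-n})/2}$ satisfy $\xi_{n+1}\le\xi_n^2$. Since $\xi_0\le C|\varepsilon|<1$ for small $\varepsilon$, we conclude that $v=0$. ∎

## 4. Two consequences

### Derivatives in $\varepsilon$

Fix $\gamma>0$ and $1\le\lambda\le2$. Suppose that the disc of radius $\gamma|\varepsilon|^\lambda$ about $\varepsilon$ lies in $\Omega$. Apply Cauchy's estimate on this disc to the remainder in Theorem 2(a), with $n=\lceil\lambda m\rceil$, and differentiate the polynomial part directly. This gives
$$\frac1{m!}\|\partial_\varepsilon^mh_*(\varepsilon)\|_\rho\le C_\gamma^m\,m!^{2\lambda\tau}\qquad(m\ge1).$$
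Near the origin the exponent is thus $2\tau$ in sectors $|\arg\varepsilon|\le\varphi<\pi$, and $3\tau$ outside a cusp of order $3/2$. It is $4\tau$ on all of $\Omega$ once $\varepsilon_0$ is divided by $5$.

For comparison, [GG, (5.29)] announces the exponent $2\tau+1$ for derivatives without proving that value, and [CGGG, §1.1] corrects it to $3\tau$. We obtain $3\tau$ on the domain $\operatorname{Re}\varepsilon^{-1/2}>\eta_0^{-1}$ used in [CGGG], for small $\eta_0$. Up to the quadratic cusp we claim only $4\tau$.

### Borel summability for $\tau=1$

The Nevanlinna–Sokal theorem [So] states the following. Let $\phi$ be holomorphic on the disc $\operatorname{Re}\eta^{-1}>\eta_0^{-1}$, and suppose that there
$$\Big|\phi(\eta)-\sum_{k<n}a_k\eta^k\Big|\le C^{n+1}n!\,|\eta|^n\quad\text{for all }n.$$
Then $\sum a_k\eta^k$ is Borel summable, with sum $\phi$.

Take $\eta_0=\sqrt{\varepsilon_0}$. For $\eta$ in this disc and real $x$,
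$$|\eta^2+x^2|=|\eta+ix|\,|\eta-ix|\ge|\eta|\operatorname{Re}\eta>|\eta|^3/\eta_0\ge|\eta|^4/\varepsilon_0 .$$
So $\eta^2\in\Omega$. When $\tau=1$, Theorem 2(a) and $n!^2\le(2n)!$ give the required bounds for $h_*(\eta^2)$ at even orders. The odd orders follow because the odd coefficients vanish.

Hence $h_*$ is the Borel sum, in $\eta=\sqrt\varepsilon$, of its Lindstedt series. This is the summability theorem of [CGGG]. Its authors proved it by multiscale analysis, and remarked that they had not succeeded in checking Nevanlinna's hypotheses.
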